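\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\lu}{\langle}
\newcommand{\ru}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The area law for the Dirac vacuum]{A short proof of the area law for the
fermionic entanglement entropy of the Dirac vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

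\begin{abstract}
Finster, Lottner and Sobolev showed that the R\'enyi entanglement entropies of
the regularized Dirac vacuum obey an area law, both for large regions and for
small regularization length. We give a short, self-contained proof. The entropy
is written as a Cauchy integral of resolvents along a contour through the two
singular points of the entropy function, and the limit is taken under the
integral sign. Neither Widom's theorem nor any smoothing of the symbol or of the
entropy function is needed. The proof covers Lipschitz regions, and its decay
assumption on the cutoff is sharp for R\'enyi indices below one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Entanglement entropy quantifies how strongly a spatial region of a quantum system
is correlated with its surroundings. For many states it grows like the surface of
the region, and one then speaks of an \emph{area law}. For non-interacting
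fermions the entropy is determined by the one-particle density operator, which
turns its analysis into a problem of spectral asymptotics~\cite{HLS}. This route
was taken for the non-relativistic Fermi gas in~\cite{LSS14,LSS17,LSS22}, and for
the vacuum of the free Dirac field by Finster, Lottner and Sobolev~\cite{FLS}.
The purpose of this paper is to give a simpler proof of their area law.

We begin with the setting and the result. In momentum space, the Dirac
Hamiltonian of mass $m\ge0$ acts on $L^2(\R^3;\C^4)$ through the Hermitian matrix
\[
h_m(k)=\begin{pmatrix} m&\vec\sigma\cdot k\\ \vec\sigma\cdot k&-m\end{pmatrix},
\qquad h_m(k)^2=|k|^2+m^2,
\]
where $\vec\sigma$ is the vector of Pauli matrices. Fix a real-valued
\emph{cutoff function} $\phi\in C^\infty([0,\infty))$. The vacuum with
\emph{regularization length} $\eps>0$ is described by the Fourier multiplier
$\Pi^{(\eps)}$ with symbol
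\[
\frac12\Big(1-\frac{h_m(k)}{\sqrt{|k|^2+m^2}}\Big)\,
\phi\big(\eps\sqrt{|k|^2+m^2}\big).
\]
The \emph{R\'enyi entropy function} $\eta_\vk$ of index $\vk>0$ vanishes outside
$(0,1)$, and on $(0,1)$ it is given by
\begin{equation}\label{eq:eta}
\eta_\vk(t)=\frac{\log\big(t^\vk+(1-t)^\vk\big)}{1-\vk}\quad(\vk\ne1),
\qquad \eta_1(t)=-t\log t-(1-t)\log(1-t).
\end{equation}
The \emph{entanglement entropy} of a bounded set $\Lambda\subset\R^3$ with
indicator $\chi_\Lambda$ is
\begin{equation}\label{eq:S}
S_\vk(\Pi^{(\eps)},\Lambda)=\tr\big(\eta_\vk(\chi_\Lambda\Pi^{(\eps)}\chi_\Lambda)
-\chi_\Lambda\,\eta_\vk(\Pi^{(\eps)})\,\chi_\Lambda\big).
\end{equation}

\begin{thm}\label{thm:main}
Let $\vk>0$, and let $\Lambda\subset\R^3$ be a non-empty bounded open set with
Lipschitz (for instance, $C^1$) boundary. Suppose that $\phi(0)=1$ and
\begin{equation}\label{eq:phi}
|\phi^{(k)}(t)|\le C_k(1+t)^{-\rho},\qquad t>0,\quad k=0,1,\dots,
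\end{equation}
where $\rho>3$ and $\rho\vk>3$. Then, with explicit constants $\mathfrak M_\vk$
and $\mathfrak M^{(\eps)}_\vk$ independent of $\Lambda$,
\begin{align}
L^{-2}\eps^2\,S_\vk(\Pi^{(\eps)},L\Lambda)&\to\mathfrak M_\vk\vol_2(\partial\Lambda)
&&\text{as $L\eps^{-1}\to\infty$ and $\eps\searrow0$},\label{eq:area1}\\
L^{-2}\eps^2\,S_\vk(\Pi^{(\eps)},L\Lambda)&\to\mathfrak M^{(\eps)}_\vk\vol_2(\partial\Lambda)
&&\text{as $L\to\infty$ with $\eps>0$ fixed}.\label{eq:area2}
\end{align}
Moreover, $\mathfrak M^{(\eps)}_\vk\to\mathfrak M_\vk$ as $\eps\searrow0$.

If $0<\vk<2$ and $0\le\phi\le1$, then $\mathfrak M_\vk>0$, and
$\mathfrak M^{(\eps)}_\vk>0$ unless $\Pi^{(\eps)}=0$.
\end{thm}

\noindent The constants are given by \eqref{eq:coef} and \eqref{eq:const}.

The \emph{assumptions on the cutoff} need a comment. Theorem~\ref{thm:main} is
\cite[Theorem~1.1]{FLS}, extended from $C^1$ to Lipschitz boundaries. The
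statement in~\cite{FLS} does not display the conditions $\rho\vk>3$,
$0\le\phi\le1$ and $\Pi^{(\eps)}\neq0$, but its proof uses them: the first through
Theorems~3.4 and~3.5 of that paper, the other two through Corollary~8.6. Without
them the statement is false. If $\rho\vk\le3$, the operator in~\eqref{eq:S} need
not be trace class, as we prove in Appendix~\ref{app}. If $m>0$ and $\phi\le0$ on
$[\eps m,\infty)$, then $\Pi^{(\eps)}\le0$, so the entropy and
$\mathfrak M^{(\eps)}_\vk$ vanish. The condition $0\le\phi\le1$, which makes
$\Pi^{(\eps)}$ the density operator of a state, is needed only for positivity. The
exponential cutoff $\phi(t)=e^{-t}$ satisfies all the conditions for every $\vk$.

Mathematically, there are two difficulties: $\eta_\vk$ is not smooth at $0$ and
$1$, and the rescaled symbol becomes discontinuous at the origin as
$\eps\searrow0$. The proof in~\cite{FLS}, the only one we know of, starts from
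Widom's theorem~\cite{Wid80} for smooth symbols and polynomial test functions. It
then passes to $C^2$ functions, to $\eta_\vk$, and to discontinuous symbols. These
approximations are controlled by Schatten quasi-norm bounds
from~\cite{Sob14,LSS17}, by operator inequalities from~\cite{Sob17,LSS22}, and by
separate one-dimensional estimates for the coefficient. That approach also gives
trace formulas in other dimensions and for other test functions, which we do not
discuss. In related work, Bollmann and M\"uller~\cite{BM} treat general Fermi
energies, and Bollmann~\cite{Bol} finds further asymptotic terms in the massless
case, for cubes and analytic test functions.

Our proof has no approximation steps and uses only textbook analysis. It rests on
three observations.
\begin{enumerate}
\item Cauchy's formula on a rhombus with vertices at $0$ and $1$ represents
$\eta_\vk$ exactly, on the whole real line. So only resolvents need to be studied.
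\item The coupling between a region and its complement is an explicit sum of
operators of rank at most two. Adding them one at a time gives an integrable
majorant on the contour.
\item At a fixed point of the contour, the trace is the integral of a density
which is continuous under \emph{strong} operator convergence. So the region can be
replaced by its tangent half-spaces, and the discontinuity of the symbol is
harmless.
\end{enumerate}

Each step has precedents. Contour integrals around the spectrum are a familiar
tool for fermionic entropies~\cite{JK}, and contours which touch the spectrum at a
zero of the function come from the calculus of sectorial operators~\cite{McI}.
Estimating non-smooth functions of operators by integrating fractional resolvent
bounds is the method of Sobolev~\cite{Sob17}, who uses quasi-analytic extensions.
Our wave packets are those of~\cite{FJ,DGM}, and rank-one expansions of
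commutators go back at least to~\cite{RS}. Lemma~\ref{lem:packets} is an
elementary counterpart of \cite[Lemma~4.4]{FLS}. Comparison with tangent
half-spaces underlies the classical formulas of Kac and
Widom~\cite{Kac,Wid60}; for Lipschitz regions see~\cite{Bro}. For positivity we
follow~\cite{FLS} in using the convexity argument of~\cite{Ber,LS}. What is new
here is the way these tools are combined.

In Section~\ref{sec:prel} we rescale the problem and derive the contour integral.
Section~\ref{sec:widom} defines the coefficient and states the trace asymptotics.
The majorant is obtained in Section~\ref{sec:bounds}, and the asymptotics are
proved in Section~\ref{sec:proof}. Section~\ref{sec:pos} deals with positivity,
and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.

\medskip\noindent\textbf{Units and notational conventions.}
All quantities are dimensionless, with $\hbar=c=1$. We write
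$\lu x\ru=(1+|x|^2)^{1/2}$ and $E^c=\R^3\setminus E$, and $\hat u$ is the unitary
Fourier transform of $u$. Scalar products $(\,\cdot\,|\,\cdot\,)$ are antilinear
in the first argument. The trace norm and the Hilbert--Schmidt norm are
$\|\cdot\|_1$ and $\|\cdot\|_2$, and $|\cdot|$ is the Hilbert--Schmidt norm of a
matrix. Operators on $L^2(\R^3;\C^4)$ also act, column by column, on
$L^2(\R^3;\C^{4\times4})$. Constants implicit in $\lesssim$ may depend on
$\Lambda$, $\phi$ and fixed exponents, but never on the parameters $\alpha$ and
$\mu$ introduced below. We abbreviate $\eta=\eta_\vk$ and fix $p,q$ with
\begin{equation}\label{eq:pq}
3/\rho<p<q<\min(\vk,1).
\end{equation}

\section{Preliminaries}\label{sec:prel}

\subsection{The rescaled Dirac vacuum}
Put $\alpha=L/\eps$ and $\mu=\eps m$. The dilation $x\mapsto x/\eps$ turns
$L\Lambda$ into $\Omega=\alpha\Lambda$, and $\Pi^{(\eps)}$ into the multiplier
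$A=A_\mu$ with symbol
\[
\CA_\mu(\xi)=\frac12\Big(1-\frac{h_\mu(\xi)}{\omega}\Big)\phi(\omega),
\qquad\omega=\sqrt{|\xi|^2+\mu^2}.
\]
Thus, with $P=\chi_\Omega$ and $Q=1-P$,
\begin{equation}\label{eq:D}
S_\vk(\Pi^{(\eps)},L\Lambda)=\tr D_{\alpha,\mu},
\qquad D_{\alpha,\mu}=\eta(PAP)-P\eta(A)P.
\end{equation}
From now on $\alpha\ge1$ and $\mu\ge0$ are independent parameters. The operator
$A$ is the convolution with
$K(w)=K_\mu(w)=(2\pi)^{-3}\int e^{iw\cdot\xi}\CA_\mu(\xi)\,d\xi$. For $z\notin\R$
and measurable $E\subset\R^3$ we set
\[
R(z)=(z-A)^{-1},\qquad G_E(z)=\chi_E(z-\chi_EA\chi_E)^{-1}\chi_E .
\]

\begin{lem}\label{lem:symbol}
The following hold, with constants independent of $\mu\ge0$.
\begin{enumerate}
\item[(i)] $|\partial^\beta\CA_\mu(\xi)|\le C_\beta\lu\xi\ru^{-\rho}\min(1,|\xi|)^{-|\beta|}$
for $\xi\ne0$ and every multi-index $\beta$.
\item[(ii)] $\|\lu w\ru K\|\le C$, and $\|\lu w\ru R(z)K\|\le C_z$ for $z\notin\R$.
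\item[(iii)] As functions of $\mu\in[0,\infty)$, the operator $A_\mu$ is strongly
continuous and the kernel $K_\mu$ is continuous in $L^2$.
\item[(iv)] For each $O\in\mathrm{SO}(3)$ there is a unitary matrix $U$ such that
$\CA_\mu(O\xi)=U\CA_\mu(\xi)U^*$, and hence $K(Ow)=UK(w)U^*$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The functions $\omega$ and $h_\mu(\xi)/\omega$ are smooth in
$(\xi,\mu)\in\R^4\setminus\{0\}$ and homogeneous of degrees one and zero. Their
derivatives of order $k\ge1$ are therefore $O(\min(1,\omega)^{-k})$. Now use the
chain rule, \eqref{eq:phi} and $\omega\ge|\xi|$.

(ii) By (i), both $\CA_\mu$ and $(z-\CA_\mu)^{-1}\CA_\mu$ are
$O(\lu\xi\ru^{-\rho})$, and their gradients are
$O(\lu\xi\ru^{-\rho}(1+|\xi|^{-1}))$. These are also the weak gradients, since
almost every line parallel to an axis misses the origin. As $|\xi|^{-1}$ is
locally square integrable in $\R^3$, both symbols are bounded in the Sobolev space
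$H^1$. Apply Plancherel's theorem.

(iii) For $\xi\ne0$ the matrix $\CA_\mu(\xi)$ is continuous in $\mu$. Use (i) and
dominated convergence.

(iv) Take $U=\operatorname{diag}(u,u)$, where $u\in\mathrm{SU}(2)$ covers $O$,
that is, $u(\vec\sigma\cdot\xi)u^*=\vec\sigma\cdot O\xi$.
\end{proof}

\subsection{The entanglement entropy as a contour integral}
Let $\Gamma$ be the positively oriented boundary of the rhombus
\[
\{z\in\C:\ |\arg z|<\theta,\ |\arg(1-z)|<\theta\},\qquad\theta=\frac{\pi}{2+2\vk}.
\]
In this rhombus $z$, $1-z$, $z^\vk$ and $(1-z)^\vk$ have positive real parts.
Hence \eqref{eq:eta}, with principal branches, extends $\eta$ from $(0,1)$ to a
function which is holomorphic in the rhombus and continuous on its closure. It is
$O(|z|^q)$ near $0$ and $O(|1-z|^q)$ near $1$. On $\Gamma$ we have
$|\im z|=\min(|z|,|1-z|)\sin\theta$, so that
\begin{equation}\label{eq:etabound}
|\eta(z)|\lesssim|\im z|^q,\qquad z\in\Gamma .
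\end{equation}
We claim that
\[
\eta(t)=\frac1{2\pi i}\int_\Gamma\frac{\eta(z)}{z-t}\,dz\qquad\text{for every }t\in\R .
\]
For $t\in(0,1)$ this is Cauchy's formula, and for $t\notin[0,1]$ both sides
vanish. The integrand is $O(|\im z|^{q-1})$ uniformly in $t$, so both sides are
continuous in $t$, which settles $t=0,1$. The spectral theorem and Fubini's
theorem allow us to replace $t$ by $A$ or by $PAP$. Since $\eta(0)=0$, we have
$\eta(PAP)=P\eta(PAP)P$, and therefore
\begin{equation}\label{eq:cauchy}
D_{\alpha,\mu}=\frac1{2\pi i}\int_\Gamma\eta(z)\,T_{\alpha,\mu}(z)\,dz,
\qquad T_{\alpha,\mu}(z)=P\big(G_\Omega(z)-R(z)\big)P .
\end{equation}

\section{A formula of Widom type}\label{sec:widom}

We first define the asymptotic coefficient. For $z\notin\R$ and measurable
$E\subset\R^3$ let
\begin{equation}\label{eq:Phi}
\Phi_{z,\mu}(E)=z^{-2}\big(K\,\big|\,(G_E(z)-R(z))K\big).
\end{equation}
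With the half-spaces $\mathbb H_s=\{w\in\R^3:w_3<s\}$, put
\begin{equation}\label{eq:coef}
\CM(z;\mu)=\int_0^\infty\Phi_{z,\mu}(\mathbb H_s)\,ds,\qquad
\mathsf M(\mu)=\frac1{2\pi i}\int_\Gamma\eta(z)\,\CM(z;\mu)\,dz .
\end{equation}

\begin{thm}\label{thm:widom}
The integrals in \eqref{eq:coef} converge absolutely, and $\mathsf M$ is
continuous on $[0,\infty)$. The operator $D_{\alpha,\mu}$ is trace class, and for
every $\mu_0\ge0$,
\[
\alpha^{-2}\tr D_{\alpha,\mu}\to\mathsf M(\mu_0)\vol_2(\partial\Lambda)
\qquad\text{as $\alpha\to\infty$ and $\mu\to\mu_0$}.
\]
\end{thm}

This will follow from \eqref{eq:cauchy} by dominated convergence. The next two
propositions supply the majorant and the pointwise limit.

\begin{prop}\label{prop:bound}
The operator $T_{\alpha,\mu}(z)$ is continuous in $z\notin\R$ with respect to the
trace norm, and $\|T_{\alpha,\mu}(z)\|_1\lesssim\alpha^2|\im z|^{-1-p}$ with a
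constant independent of $z$.
\end{prop}

\begin{prop}\label{prop:limit}
Let $z\notin\R$. The integral $\CM(z;\mu)$ converges absolutely and is continuous
in $\mu$, and
$\alpha^{-2}\tr T_{\alpha,\mu}(z)\to\CM(z;\mu_0)\vol_2(\partial\Lambda)$ as
$\alpha\to\infty$ and $\mu\to\mu_0$.
\end{prop}

\section{Trace norm bounds for resolvent differences}\label{sec:bounds}

\subsection{Decomposition into wave packets}

\begin{lem}\label{lem:packets}
There are self-adjoint operators $V_1,V_2,\dots$ of rank at most two such that
\[
PAQ+QAP=\sum_jV_j,\qquad\sum_j\|V_j\|^p\lesssim\alpha^2 .
\]
\end{lem}

\begin{proof}
Let $r$ run through the numbers $2^n$, $n\in\Z$. Choose a smooth real function
$\psi$, supported in $\{1/2\le|\xi|\le2\}$, with $\sum_r\psi(\xi/r)^2=1$ for
$\xi\ne0$. For $j=(r,x,v)$, where $x\in r^{-1}\Z^3$ and $v$ is a standard basis
vector of $\C^4$, define $e_j$ by
\[
\hat e_j(\xi)=(2\pi r)^{-3/2}\,\psi(\xi/r)\,e^{-ix\cdot\xi}\,v .
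\]
Parseval's identity for Fourier series on the cubes $[-\pi r,\pi r]^3$ gives
\[
\sum_j|(e_j|u)|^2=\sum_r\int\psi(\xi/r)^2|\hat u(\xi)|^2\,d\xi=\|u\|^2 .
\]
By polarization, $u=\sum_j(e_j|u)e_j$ weakly. Hence $PAQ+QAP$ is the weak sum of
the operators
\[
V_j=(Qe_j|\,\cdot\,)\,PAe_j+(PAe_j|\,\cdot\,)\,Qe_j,
\qquad\|V_j\|\le2\|PAe_j\|\,\|Qe_j\| .
\]
Since $p<1$, the asserted bound will show that the sum converges in trace norm.

Put $\ell=\max(1,1/r)$. By Lemma~\ref{lem:symbol}(i), the derivatives of order $k$
of $\psi(\xi/r)$ and of $\CA_\mu(\xi)\psi(\xi/r)$ are $O(\ell^k)$ and
$O(\lu r\ru^{-\rho}\ell^k)$, respectively. They are supported in a set of volume
$O(r^3)$. Thus, by Plancherel's theorem, for every $N$,
\[
\big\|\lu(\cdot-x)/\ell\ru^Ne_j\big\|\lesssim1,\qquad
\big\|\lu(\cdot-x)/\ell\ru^NAe_j\big\|\lesssim\lu r\ru^{-\rho}.
\]
On the open ball of radius $d(x)=\dist(x,\partial\Omega)$ about $x$, one of $P$
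and $Q$ vanishes. Therefore
$\|V_j\|\lesssim\lu r\ru^{-\rho}\lu d(x)/\ell\ru^{-N}$. We also have
$\|V_j\|\lesssim(\alpha r)^{3/2}$, because $\Omega$ has volume $O(\alpha^3)$ and
$\|Ae_j\|_{L^\infty}\lesssim\|\hat e_j\|_{L^1}\lesssim r^{3/2}$. Take $N\ge8/p$.
Using either the first bound or the geometric mean of the two, we obtain
\begin{equation}\label{eq:Vj}
\|V_j\|^p\lesssim\min\big(\lu r\ru^{-\rho p},(\alpha r)^{3p/4}\big)\,
\lu d(x)/\ell\ru^{-4}.
\end{equation}

As $\partial\Lambda$ is a compact Lipschitz surface, $\partial\Omega$ can be
covered by $O(1+\alpha^2/\ell^2)$ balls of radius $\ell$. For each $x$, one of
their centres $y$ satisfies $|x-y|\le d(x)+\ell$. Since $r\ell\ge1$, it follows
that
\[
\sum_{x\in r^{-1}\Z^3}\lu d(x)/\ell\ru^{-4}
\lesssim\sum_y\sum_{x\in r^{-1}\Z^3}\lu(x-y)/\ell\ru^{-4}
\lesssim(1+\alpha^2/\ell^2)(r\ell)^3 .
\]
Together with \eqref{eq:Vj}, this leaves three geometric series:
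\[
\sum_j\|V_j\|^p\lesssim\sum_{r\ge1}\alpha^2r^{3-\rho p}
+\sum_{1/\alpha\le r<1}\alpha^2r^2+\sum_{r<1/\alpha}(\alpha r)^{3p/4}.
\]
Their total is $O(\alpha^2)$, because $\rho p>3$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bound}}
Let $B_0=PAP+QAQ$ and $B_j=B_{j-1}+V_j$. These operators are self-adjoint, and
$B_j\to A$ in norm. The difference
\[
(z-B_j)^{-1}-(z-B_{j-1})^{-1}=(z-B_j)^{-1}V_j(z-B_{j-1})^{-1}
\]
has rank at most two, and its norm is at most
\[
\min\big(2|\im z|^{-1},\ \|V_j\|\,|\im z|^{-2}\big)\le2\|V_j\|^p\,|\im z|^{-1-p}.
\]
Summing over $j$ gives
\[
\big\|R(z)-(z-B_0)^{-1}\big\|_1\le4|\im z|^{-1-p}\sum_j\|V_j\|^p
\lesssim\alpha^2|\im z|^{-1-p}.
\]
Since $P(z-B_0)^{-1}P=G_\Omega(z)$, this proves the bound. Continuity follows from
the identity $T_{\alpha,\mu}(z)=-PR(z)(A-B_0)(z-B_0)^{-1}P$, in which $A-B_0$ is
trace class. \qed

\section{Proof of the formula of Widom type}\label{sec:proof}

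\subsection{The trace as an integral of a local density}
We consider complex-valued functions $\Phi_\mu(E)$ of $\mu\ge0$ and of a
measurable set $E\subset\R^3$ with the following properties.

\begin{cond}\label{cond}\
\begin{enumerate}
\item[(a)] $|\Phi_\mu(E)|\le C\lu\dist(0,E^c)\ru^{-2}$, with $C$ independent of
$\mu$ and $E$.
\item[(b)] If $\mu_n\to\mu$ and $\chi_{E_n}\to\chi_E$ almost everywhere, then
$\Phi_{\mu_n}(E_n)\to\Phi_\mu(E)$.
\item[(c)] $\Phi_\mu(OE)=\Phi_\mu(E)$ for all $O\in\mathrm{SO}(3)$.
\end{enumerate}
\end{cond}

\begin{lem}\label{lem:density}
For each $z\notin\R$ the function $\Phi_{z,\mu}$ satisfies Condition~\ref{cond},
and
\[
\tr T_{\alpha,\mu}(z)=\int_\Omega\Phi_{z,\mu}(\Omega-x)\,dx .
\]
\end{lem}

\begin{proof}
Write $R=R(z)$ and $G_E=G_E(z)$. Then
\[
G_E-R=RY_ER,\qquad\text{where}\quad Y_E=(z-A)G_E(z-A)-(z-A).
\]
The operator $Y_E$, a Schur complement up to sign, is bounded uniformly in $\mu$
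and $E$. From $G_E(z-A)\chi_E=\chi_E=\chi_E(z-A)G_E$ we get
$Y_E\chi_E=\chi_EY_E=0$, that is, $Y_E=\chi_{E^c}Y_E\chi_{E^c}$. With
$K^z=z^{-1}R(z)K$, definition \eqref{eq:Phi} therefore becomes
\begin{equation}\label{eq:schur}
\Phi_{z,\mu}(E)=\big(\chi_{E^c}K^{\bar z}\,\big|\,Y_E\,\chi_{E^c}K^z\big).
\end{equation}
Property (a) follows from this formula and Lemma~\ref{lem:symbol}(ii).

In the same way, $T_{\alpha,\mu}(z)=X_{\bar z}^*Y_\Omega X_z$ with $X_z=QR(z)P$.
Now $R(z)-z^{-1}=z^{-1}R(z)A$ is the convolution with $K^z$, and $QP=0$. So $X_z$
has the square integrable kernel
$X_z(y,x)=\chi_{\Omega^c}(y)K^z(y-x)\chi_\Omega(x)$. Writing the Hilbert--Schmidt
scalar product of $X_{\bar z}$ and $Y_\Omega X_z$ in terms of kernels, we find
\[
\tr T_{\alpha,\mu}(z)=\int_\Omega
\big(X_{\bar z}(\cdot,x)\,\big|\,Y_\Omega X_z(\cdot,x)\big)\,dx .
\]
Since $A$ commutes with translations, the integrand equals \eqref{eq:schur} with
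$E=\Omega-x$.

In the situation of (b), $\chi_{E_n}\to\chi_E$ strongly. By
Lemma~\ref{lem:symbol}(iii), $W_n=\chi_{E_n}A_{\mu_n}\chi_{E_n}$ tends strongly to
$W=\chi_EA_\mu\chi_E$. The resolvents converge strongly as well, because their
difference is $(z-W_n)^{-1}(W_n-W)(z-W)^{-1}$. As $K_{\mu_n}\to K_\mu$ in $L^2$,
we can pass to the limit in \eqref{eq:Phi}.

Finally, by Lemma~\ref{lem:symbol}(iv), the unitary map
$F\mapsto UF(O^{-1}\,\cdot\,)U^*$ of $L^2(\R^3;\C^{4\times4})$ fixes $K$, commutes
with $A$, and conjugates $\chi_E$ into $\chi_{OE}$. This gives (c).
\end{proof}

\subsection{Passage to tangent half-spaces}

\begin{lem}\label{lem:blowup}
If $\Phi_\mu$ satisfies Condition~\ref{cond}, then, as $\alpha\to\infty$ and
$\mu\to\mu_0$,
\[
\alpha^{-2}\int_{\Omega}\Phi_\mu(\Omega-x)\,dx\to
\vol_2(\partial\Lambda)\int_0^\infty\Phi_{\mu_0}(\mathbb H_s)\,ds .
\]
\end{lem}

\begin{proof}
Both integrands are continuous by (b). The left-hand side equals
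$\alpha\int_\Lambda\Phi_\mu(\alpha(\Lambda-x))\,dx$. Insert a finite partition of
unity on $\overline\Lambda$ by continuous functions $\zeta$ of compact support.
We may assume that each $\zeta$ is supported either in $\Lambda$, or in an open
set in which $\Lambda$ coincides, after a rotation, with
$\{(x',x_3):x_3<g(x')\}$ for a Lipschitz function $g:\R^2\to\R$. By (a), a
function of the first kind contributes $O(\alpha^{-1})$.

For a function of the second kind, (c) allows us to ignore the rotation. The
substitution $x=(x',g(x')-s/\alpha)$ turns its contribution into
\[
\int_{\R^2}\int_0^\infty\zeta(x)\,\Phi_\mu\big(\alpha(\Lambda-x)\big)\,ds\,dx' .
\]
On $\Lambda\cap\supp\zeta$ we have $\dist(x,\Lambda^c)\gtrsim g(x')-x_3=s/\alpha$.
So by (a) the integrand is $O(\lu s\ru^{-2})$, and it vanishes for $x'$ outside a
fixed bounded set.

To find its pointwise limit, fix $s$ and a point $x'$ at which $g$ is
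differentiable. By Rademacher's theorem this excludes only a null set. If
$(x',g(x'))\notin\supp\zeta$, the limit is zero. Otherwise, for fixed
$w=(w',w_3)$ and large $\alpha$,
\[
w\in\alpha(\Lambda-x)\iff w_3-s<\alpha\big(g(x'+w'/\alpha)-g(x')\big),
\]
and the right-hand side of the last inequality tends to $\nabla g(x')\cdot w'$.
Thus the indicator of $\alpha(\Lambda-x)$ converges almost everywhere to that of
$\{w:w\cdot n<sn_3\}$, where $n=(-\nabla g,1)/\lu\nabla g\ru$ is the outer unit
normal. By (b), (c) and dominated convergence, the contribution tends to
\[
\int_{\R^2}\zeta(x',g(x'))\int_0^\infty\Phi_{\mu_0}(\mathbb H_{sn_3})\,ds\,dx'
=\int_{\partial\Lambda}\zeta\,dS\,\int_0^\infty\Phi_{\mu_0}(\mathbb H_s)\,ds,
\]
since $dS=dx'/n_3$. It remains to sum over the partition.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:limit} and Theorem~\ref{thm:widom}}
The limit in Proposition~\ref{prop:limit} follows from Lemmas~\ref{lem:density}
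and~\ref{lem:blowup}. The absolute convergence of $\CM(z;\mu)$ and its continuity
in $\mu$ follow from (a) and (b).

By \eqref{eq:etabound} and Proposition~\ref{prop:bound},
\[
\alpha^{-2}|\eta(z)|\,\|T_{\alpha,\mu}(z)\|_1\lesssim|\im z|^{q-p-1},
\qquad z\in\Gamma\setminus\{0,1\},
\]
and this majorant is integrable on $\Gamma$ because $q>p$. Hence \eqref{eq:cauchy}
converges in trace norm. By Proposition~\ref{prop:limit}, the same majorant bounds
$\eta(z)\CM(z;\mu)$ up to a constant, so $\mathsf M(\mu)$ is well defined and
continuous. Taking the trace in \eqref{eq:cauchy} and using dominated convergence,
we obtain the limit in Theorem~\ref{thm:widom}. \qed

\section{Positivity of the coefficient}\label{sec:pos}

In this section $0\le\phi\le1$, so that $0\le A\le1$.

\begin{thm}\label{thm:pos}
If $0<\vk<2$ and $A_\mu\ne0$, then $\mathsf M(\mu)>0$.
\end{thm}

We need two lemmas. The first is a form of the inequality of Berezin and
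Laptev--Safarov~\cite{Ber,LS}. The second is known from~\cite{LSS22,FLS}, and we
include a short proof.

\begin{lem}\label{lem:jensen}
Let $f:[0,1]\to\R$ be continuous, and suppose that
\begin{equation}\label{eq:gap}
\eta(\lambda)+\eta'(\lambda)(t-\lambda)-\eta(t)\ge\big(f(t)-f(\lambda)\big)^2,
\qquad0<\lambda<1,\quad0\le t\le1 .
\end{equation}
If $D_{\alpha,\mu}$ is trace class, then $\tr D_{\alpha,\mu}\ge\|Qf(A)P\|_2^2$.
\end{lem}

\begin{proof}
The operator $PAP$ is Hilbert--Schmidt, so the range of $P$ has an orthonormal
basis of eigenvectors of $PAP$. Let $u$ be one of them, with eigenvalue
$\lambda=(u|Au)$. If $0<\lambda<1$, substitute $A$ for $t$ in \eqref{eq:gap} and
take the expectation in $u$. The linear term drops out, and
\[
(u|D_{\alpha,\mu}u)\ge\|(f(A)-f(\lambda))u\|^2\ge\|Qf(A)u\|^2 .
\]
If $\lambda\in\{0,1\}$, then $Au=\lambda u$ because $0\le A\le1$, and all three
terms vanish. Now sum over the basis.
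\end{proof}

\begin{lem}\label{lem:concave}
If $0<\vk<2$, then $\eta''\le-2c$ on $(0,1)$ for some $c>0$.
\end{lem}

\begin{proof}
Put $s=1-t$. For $\vk=1$ we have $-\eta''=1/(ts)\ge4$. For $\vk\neq1$,
differentiation gives
\begin{equation}\label{eq:second}
-(t^\vk+s^\vk)^2\,\eta''(t)=\vk(ts)^{\vk-2}+\frac{\vk}{1-\vk}\,\delta^2,
\qquad\delta=|t^{\vk-1}-s^{\vk-1}| .
\end{equation}
This is positive if $\vk<1$. It is also positive if $1<\vk<2$, for then
$\delta\le1$ and, by the mean value theorem,
\[
\delta^2\le\delta\le(\vk-1)\min(t,s)^{\vk-2}<(\vk-1)(ts)^{\vk-2}.
\]
In both cases $-\eta''$ is continuous and positive on $(0,1)$, and it tends to
$+\infty$ at the endpoints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
By Lemma~\ref{lem:concave} and Taylor's formula, \eqref{eq:gap} holds with
$f(t)=\sqrt c\,t$. Hence
\[
\tr D_{\alpha,\mu}\ge c\,\|QAP\|_2^2=c\int_\Omega\Psi_\mu(\Omega-x)\,dx,
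\qquad\Psi_\mu(E)=\|\chi_{E^c}K_\mu\|^2 .
\]
By Lemma~\ref{lem:symbol}(ii)--(iv), $\Psi_\mu$ satisfies Condition~\ref{cond}.
Theorem~\ref{thm:widom} and Lemma~\ref{lem:blowup} now give
\[
\mathsf M(\mu)\ge c\int_0^\infty\Psi_\mu(\mathbb H_s)\,ds
=c\int_{w_3>0}w_3\,|K_\mu(w)|^2\,dw .
\]
This is positive, since $|K_\mu|$ is a non-zero radial function.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

By \eqref{eq:D},
$L^{-2}\eps^2S_\vk(\Pi^{(\eps)},L\Lambda)=\alpha^{-2}\tr D_{\alpha,\mu}$ with
$\alpha=L/\eps$ and $\mu=\eps m$. Set
\begin{equation}\label{eq:const}
\mathfrak M_\vk=\mathsf M(0),\qquad\mathfrak M^{(\eps)}_\vk=\mathsf M(\eps m).
\end{equation}
Theorem~\ref{thm:widom} with $\mu_0=0$ gives \eqref{eq:area1}, and with
$\mu=\mu_0=\eps m$ it gives \eqref{eq:area2}. The continuity of $\mathsf M$ gives
$\mathfrak M^{(\eps)}_\vk\to\mathfrak M_\vk$. Finally, $A_0\ne0$ because
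$\phi(0)=1$, and $A_{\eps m}$ is unitarily equivalent to $\Pi^{(\eps)}$. So the
positivity statements follow from Theorem~\ref{thm:pos}. \qed

\medskip
Being limits of the same quantities, the constants \eqref{eq:const} agree with
those of~\cite{FLS}.

\appendix
\section{Sharpness of the decay condition}\label{app}

This appendix is not needed for the proof of Theorem~\ref{thm:main}. It shows that
the condition $\rho\vk>3$ cannot be weakened.

\begin{prop}
Let $\rho>3$, $0<\vk\le3/\rho$ and $m=0$. There is a cutoff $\phi$ with
$\phi(0)=1$ and $0\le\phi\le1$ which satisfies \eqref{eq:phi}, and for which
$D_{\alpha,0}$ is not trace class for any $\alpha$ and $\Lambda$.
\end{prop}

\begin{proof}
Take $\phi(t)=(1+t)^{-\rho}\vartheta(t)$, where $\vartheta:\R\to[0,1]$ is smooth
and $2$-periodic, with $\vartheta=1$ on $[0,1/4]$ and $\vartheta=0$ on
$[1/2,3/2]$.

Since $\vk<1$, formula \eqref{eq:second} shows that $\eta(t)-t^\vk/4$ is concave
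on $[0,1]$. With $\tau=t/\lambda$, the left-hand side of \eqref{eq:gap} is
therefore at least
\[
\tfrac14\lambda^\vk\big(1+\vk(\tau-1)-\tau^\vk\big)
\gtrsim\lambda^\vk(\tau^{\vk/2}-1)^2=(t^{\vk/2}-\lambda^{\vk/2})^2 .
\]
The inequality holds because the quotient of its two sides extends to a positive
continuous function of $\tau\in[0,\infty)$ which tends to infinity with $\tau$.
Lemma~\ref{lem:jensen} does not use the condition $\rho\vk>3$. So if
$D_{\alpha,0}$ were trace class, then $QA^{\vk/2}P$, and with it the commutator
$[A^{\vk/2},P]$, would be Hilbert--Schmidt. In momentum space, with
$b=\CA_0^{\vk/2}$, this means that
\[
\int|\hat\chi_\Omega(k)|^2\int|b(\xi+k)-b(\xi)|^2\,d\xi\,dk<\infty .
\]
Let $1\le|k|\le5/4$. Suppose that $2n\le|\xi|\le2n+1/4$ for an integer $n\ge1$,
and that the angle between $\xi$ and $k$ is at most $\pi/3$. Then
$2n+1/2\le|\xi+k|\le2n+3/2$, so $b(\xi+k)=0$, whereas
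$|b(\xi)|^2\gtrsim n^{-\rho\vk}$. The inner integral is thus at least a positive
multiple of $\sum_nn^{2-\rho\vk}=\infty$. This is a contradiction, since the
real-analytic function $\hat\chi_\Omega$ is non-zero almost everywhere.
\end{proof}

\end{document}
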